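\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\title{A short proof of a scalar curvature\\ warped product splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galloway and Jang proved that a manifold with scalar curvature $S\ge -n(n-1)$
(or $S\ge0$) is a warped product near its compact boundary $N$, provided $N$
satisfies the matching mean curvature bound, is locally weakly outermost, and
admits no metric of positive scalar curvature. We give a short proof that
relies only on textbook elliptic theory. It uses no marginally outer trapped
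surfaces and no geometric flow. One elementary observation about first order
perturbations replaces both the usual mean curvature flow argument and the
deformation theorems of Kazdan--Warner and Bourguignon.
\end{abstract}

\section{Introduction}

A lower bound on scalar curvature restricts the hypersurfaces that a manifold
can contain. The basic instance is due to R.~Schoen and S.-T.~Yau \cite{SY}: if
the ambient scalar curvature is positive, then every closed, two-sided, stable
minimal hypersurface admits a metric of positive scalar curvature. In the
borderline case one expects the ambient metric to split. This was confirmed for
area minimizing hypersurfaces by M.~Cai and G.~Galloway \cite{CG} in dimension
three and by Cai \cite{Cai} in general. The analogue for a negative lower bound
is due to L.~Andersson, Cai and Galloway \cite{ACG}. Together these results
read as follows.

\begin{prop}\label{minimizing}
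Let $(M^n,g)$, $n\ge3$, be oriented, with scalar curvature
$S\ge-\varepsilon n(n-1)$, where $\varepsilon\in\{0,1\}$. Let $\Sigma$ be a
closed oriented hypersurface that admits no metric of positive scalar curvature
and locally minimizes $\mathrm{area}-\varepsilon(n-1)\,\mathrm{volume}$. Then
$g=dt^2+e^{2\varepsilon t}h$ near $\Sigma$, with $h$ Ricci flat.
\end{prop}

Galloway and H.~C.~Jang \cite{GJ} replaced minimization by a barrier condition.
The purpose of this note is to simplify the proof of their theorem.

Let $(M,g)$ be a smooth Riemannian manifold with compact boundary $N$. As in
\cite{GJ}, both $M$ and $N$ are connected. The mean curvature $H_N$ is the
divergence of the unit normal pointing into $M$, and hypersurfaces cobordant to
$N$ are given the normal pointing away from $N$. A boundary with $H_N\le H_0$
is \emph{locally weakly outermost} (with respect to the constant $H_0$) if it
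has a neighborhood $U$ such that no compact hypersurface in $U\setminus N$,
cobordant to $N$, has mean curvature $H<H_0$ everywhere.

\begin{thm}[Galloway--Jang]\label{main}
Let $(M^n,g)$, $n\ge3$, have compact boundary $N$, and let $\kappa\in\mathbb R$.
Suppose that:
\begin{enumerate}
\item The scalar curvature of $M$ satisfies $S\ge-n(n-1)\kappa^2$.
\item The mean curvature of $N$ satisfies $H_N\le(n-1)\kappa$.
\item $N$ admits no metric of positive scalar curvature, and is locally weakly
outermost with respect to $(n-1)\kappa$.
\end{enumerate}
Then the induced metric $h$ on $N$ is Ricci flat, and a neighborhood of $N$ is
isometric to $([0,\delta)\times N,\ dt^2+e^{2\kappa t}h)$ for some $\delta>0$.
\end{thm}

The cases $\kappa=0$ and $\kappa=1$ make up the main result of \cite{GJ}
(Theorem~1.3 there), and $\kappa=-1$ gives its companion (Theorem~1.4 there).
Neither condition in point~3 can be dropped \cite[Remark~1]{GJ}.

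The proof in \cite{GJ} regards $N$ as a weakly outer trapped surface in the
initial data set $(M,g,-\kappa g)$. A lemma of Andersson and J.~Metzger
\cite[Lemma~5.2]{AM}, proved by a mean curvature type flow, shows that
$H_N\equiv(n-1)\kappa$. Two rigidity theorems for marginally outer trapped
surfaces are then applied, one due to Galloway \cite{G08,G18} and one to
Galloway and Schoen \cite{GS}. Both depend on the stability theory of
\cite{AMS}. The recent free boundary version \cite{dAM} follows the same plan.

The shortest route we can assemble from the literature is to adapt instead the
proof of Proposition~\ref{minimizing} in \cite[Section~2.2]{ACG} and
\cite[Section~1]{G11}. That proof starts from a stable hypersurface of constant
mean curvature, so one must first run the flow and then establish stability.
It also quotes two deformation theorems \cite{KW1,KW2}. One, due to J.~Kazdan
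and F.~Warner, treats metrics whose scalar curvature is nonnegative and not
identically zero. The other, due to J.-P.~Bourguignon, treats scalar flat
metrics that are not Ricci flat.

We keep two ingredients of that argument, and they are not ours: the conformal
factor $\phi^{2/(n-2)}$, which goes back to \cite{Cai}, and the foliation by
constant mean curvature hypersurfaces, with the differential inequality along
it \cite{ACG,G08}. The simplification is that the flow and both deformation
theorems give way to a single one-line observation, Lemma~\ref{perturb}.
Applied to the mean curvature, it shows that the eigenfunction deformation
familiar from stability arguments works without knowing that $H_N$ is constant.
The equality $H_N\equiv(n-1)\kappa$ then comes for free, by taking a trace.
Applied to the scalar curvature, it reduces the two deformation theorems to one
Poisson equation.

Apart from standard curvature formulas, we use only the positivity of the first
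eigenfunction of $-\Delta+V$, Schauder theory, and the inverse function
theorem. Section~2 sets up notation and proves three short lemmas. The proof of
Theorem~\ref{main} is in Section~3.

\section{Hypersurfaces near the boundary}

From now on the hypotheses of Theorem~\ref{main} are in force.

\subsection{Variation of the mean curvature}

In Gaussian normal coordinates, a collar of $N$ contained in $U$ has the form
$[0,a)\times N$, with $g=dr^2+g_r$. So that graphs of either sign make sense,
we extend the metrics $g_r$ smoothly to $-a<r<a$. No hypothesis will be used
where $r<0$.

Let $\Sigma$ be the graph $r=u(x)$ of a function $u:N\to(-a,a)$. Write $h$ for
its induced metric, $S_\Sigma$ for the scalar curvature of $h$, and $\nu$ for
the unit normal with $g(\nu,\partial_r)>0$. Let $A=\nabla\nu$ be the second
fundamental form and $H=\tr_hA$. Put
\[
\chi=A-\kappa h,\qquad \theta=\tr_h\chi=H-(n-1)\kappa .
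\]
We write $\theta(u)$ for $\theta$ regarded as a function on $N$. Then
$u\mapsto\theta(u)$ is a quasilinear elliptic operator of second order with
smooth coefficients. Point~2 of the theorem says that $\theta(0)\le0$, and
point~3 implies that
\begin{equation}\label{outermost}
\text{no smooth $u$ with $0<u<a$ has $\theta(u)<0$ everywhere.}
\end{equation}

If $\Sigma$ moves with velocity $\phi\nu$, then
$H'=-\Delta\phi-(\Ric_g(\nu,\nu)+|A|^2)\phi$. The Gauss equation gives
\[
\Ric_g(\nu,\nu)+|A|^2=\tfrac12\left(S-S_\Sigma+|A|^2+H^2\right),
\]
while $|A|^2+H^2=|\chi|^2+\theta^2+2n\kappa\theta+n(n-1)\kappa^2$. Hence
\begin{equation}\label{variation}
\theta'=L\phi-n\kappa\theta\phi ,
\end{equation}
where
\begin{equation}\label{operator}
L=-\Delta+\tfrac12(S_\Sigma-Q),\qquad
Q=\bigl(S+n(n-1)\kappa^2\bigr)+|\chi|^2+\theta^2 .
\end{equation}
By point~1, $Q\ge|\chi|^2$ whenever $\Sigma\subset M$.

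\subsection{Rigidity of hypersurfaces}

The following observation says that, in making a weak inequality strict, one
may ignore every term of the first variation that is a multiple of the quantity
being varied.

\begin{lem}\label{perturb}
Let $F_s$ be a smooth family of functions on $N$ with $F_0\ge0$. Suppose that
$\partial_sF_s|_{s=0}=p+qF_0$, where $p$ and $q$ are smooth and $p>0$. Then
$F_s>0$ for all small $s>0$.
\end{lem}

\begin{proof}
Since $N$ is compact, $F_s=(1+sq)F_0+sp+O(s^2)$ uniformly on $N$.
\end{proof}

As a first application we recover the theorems of Kazdan--Warner and
Bourguignon together. The direction $-\Ric$ is Bourguignon's, and solving the
linearized scalar curvature equation is in the spirit of Fischer and Marsden
\cite{FM}.

\begin{lem}\label{ricci}
Every metric $\gamma$ on $N$ with scalar curvature $S_\gamma\ge0$ is Ricci flat.
\end{lem}

\begin{proof}
Suppose not, so that the average $c$ of $|\Ric_\gamma|^2$ is positive. Since $N$
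is closed and connected, we can solve
\[
(n-2)\Delta f=\tfrac12\Delta S_\gamma+|\Ric_\gamma|^2-c .
\]
Let $k=f\gamma-\Ric_\gamma$. By the variation formula for scalar curvature
\cite[Theorem~1.174]{Besse} and the contracted Bianchi identity,
\begin{align*}
\partial_sS_{\gamma+sk}\big|_{s=0}
&=-\Delta\tr k+\diver\diver k-\langle\Ric_\gamma,k\rangle\\
&=-(n-2)\Delta f+\tfrac12\Delta S_\gamma+|\Ric_\gamma|^2-fS_\gamma
\;=\;c-fS_\gamma .
\end{align*}
By Lemma~\ref{perturb}, $\gamma+sk$ has positive scalar curvature for small
$s>0$, which point~3 forbids.
\end{proof}

The computation in the next lemma is that of \cite[Proposition~2.2]{ACG}.
Notice that nothing is assumed here about the mean curvature of $\Sigma$.

\begin{lem}\label{rigid}
Let $\Sigma\subset M$ be a smooth graph carrying a smooth function $\phi>0$
with $L\phi\ge0$. Then $\chi=0$, $\phi$ is constant, $h$ is Ricci flat, and
$L=-\Delta$. In particular, $\theta=0$ and $L\phi=0$.
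\end{lem}

\begin{proof}
The scalar curvature of $\gamma=\phi^{2/(n-2)}h$ satisfies
\[
\phi^{\frac2{n-2}}S_\gamma
=S_\Sigma-\frac{2\Delta\phi}{\phi}+\frac{n-1}{n-2}\frac{|\nabla\phi|^2}{\phi^2}
=\frac{2L\phi}{\phi}+Q+\frac{n-1}{n-2}\frac{|\nabla\phi|^2}{\phi^2}.
\]
The three terms on the right are nonnegative. As $\Sigma$ is diffeomorphic to
$N$, Lemma~\ref{ricci} shows that $\gamma$ is Ricci flat, so all three vanish.
Thus $\chi=0$, and $\phi$ is constant, so $h$ is Ricci flat as well. Finally,
$S_\Sigma=Q=0$ gives $L=-\Delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\emph{The boundary.}
Let $\lambda$ be the first eigenvalue of $L$ on $N$, with eigenfunction
$\phi_0>0$. At $s=0$ the graphs of $s\phi_0$ move with velocity $\phi_0\nu$,
so by \eqref{variation},
\[
\partial_s\theta(s\phi_0)\big|_{s=0}=\lambda\phi_0-n\kappa\phi_0\,\theta(0).
\]
If $\lambda<0$, then Lemma~\ref{perturb}, with $F_s=-\theta(s\phi_0)$, gives
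$\theta(s\phi_0)<0$ for small $s>0$, contradicting \eqref{outermost}. Hence
$L\phi_0\ge0$. By Lemma~\ref{rigid}, $N$ is Ricci flat, $\theta(0)=0$, and
$L=-\Delta$ on $N$.

\medskip
\noindent\emph{The foliation.}
Fix $0<\alpha<1$, and let $\bar u$ denote the average of $u$ over $N$. The map
$\Phi(u)=\theta(u)+\bar u$ is smooth from a neighborhood of $0$ in
$C^{2,\alpha}(N)$ to $C^{0,\alpha}(N)$. By \eqref{variation} and the previous
step,
\[
\Phi(0)=0,\qquad D\Phi(0)v=-\Delta v+\bar v ,
\]
and $D\Phi(0)$ is an isomorphism. For small $|t|$, the inverse function theorem
therefore gives a smooth curve $u_t$ with $\Phi(u_t)\equiv t$. It satisfies
$u_0=0$ and $\partial_tu_t|_{t=0}=1$, and
\[
\theta(u_t)=t-\bar u_t=:\tau(t)
\]
is constant on $N$ for each $t$. Schauder estimates for this equation and its
$t$-derivatives show that $u_t(x)$ is smooth in $(t,x)$.

Choose $b>0$ so that $\partial_tu_t>0$ for $0\le t\le b$. The graphs $\Sigma_t$
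of $u_t$, $0\le t\le b$, then foliate a collar of $N$ in $M$. Following their
orthogonal trajectories, we identify this collar with $[0,b]\times N$, where
\begin{equation}\label{metric}
g=\phi^2dt^2+h_t,\qquad \phi>0,\qquad \partial_th_t=2\phi A .
\end{equation}
The leaves move with velocity $\phi\nu$, so \eqref{variation} becomes
\begin{equation}\label{evolve}
\tau'(t)=L\phi-n\kappa\phi\,\tau(t)\qquad\text{on }\Sigma_t .
\end{equation}

\medskip
\noindent\emph{The splitting.}
We have $\tau(0)=0$, and $\tau\ge0$ by \eqref{outermost}. By Lemma~\ref{rigid},
$L\phi$ cannot be positive on the whole of any leaf. Evaluating \eqref{evolve}
at a point of $\Sigma_t$ where $L\phi\le0$, we get
\[
\tau'\le C\tau,\qquad C=n|\kappa|\max_{[0,b]\times N}\phi .
\]
So $e^{-Ct}\tau$ is nonnegative, nonincreasing, and zero at $t=0$. Thus
$\tau\equiv0$.

Now \eqref{evolve} reads $L\phi=0$. By Lemma~\ref{rigid}, $A=\kappa h_t$ on
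every leaf, and $\phi$ depends only on $t$. Replacing $t$ by
$\int_0^t\phi$, we may take $\phi=1$. Then \eqref{metric} gives
$\partial_th_t=2\kappa h_t$, and therefore
\[
g=dt^2+e^{2\kappa t}h_0
\]
near $N$, where $h_0$ is the Ricci flat metric induced on $N$. \qed

\begin{rem}
The outermost condition was used only for the graphs of $s\phi_0$ and $u_t$,
with $s,t>0$ as small as we please. So if it is omitted from
Theorem~\ref{main}, the proof yields an alternative: either the conclusion
holds, or $N$ is a $C^\infty$ limit of graphs in $M\setminus N$ with
$H<(n-1)\kappa$.
\end{rem}

\end{document}
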